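# A short proof of the weighted fractional Gagliardo–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Drumond Silva proved Gagliardo–Nirenberg inequalities for Riesz and Bessel derivatives with the weights $|x|^\alpha$ and $\langle x\rangle^\alpha$, using sparse domination and complex interpolation. We derive all these inequalities from one pointwise estimate. The only result used beyond elementary analysis is the unweighted Hardy–Littlewood maximal theorem. A short additional argument proves their theorem for general weights under weaker hypotheses.

## 1. Results and earlier work

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Throughout, $\Lambda$ is either of the operators $D$ and $J$ on $\mathbb R^d$, where
$$D^sf=(|\xi|^s\hat f)^\vee,\qquad J^sf=(\langle\xi\rangle^s\hat f)^\vee .$$
We fix
$$1<p,q,r<\infty,\qquad 0\le t<s,\qquad t/s\le\theta\le1,$$
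and put
$$\kappa=\theta s-t,\qquad \delta=d\Big(\frac\theta p+\frac{1-\theta}q-\frac1r\Big).$$
Factors with exponent $0$ are omitted. Implicit constants depend only on the fixed parameters and weights.

**Theorem 1.** *Let $\alpha<d/p'$, $\beta<d/q'$, $\gamma>-d/r$ and $\mu=\theta\alpha+(1-\theta)\beta$. Suppose that $0\le\delta\le\kappa$ and that either*

*(i) $\rho(x)=|x|$ and $\mu-\gamma=\kappa-\delta$, or*

*(ii) $\rho(x)=\langle x\rangle$ and $\mu-\gamma\ge\kappa-\delta$.*

*Then*
$$\|\rho^\gamma\Lambda^tf\|_r\lesssim\|\rho^\alpha\Lambda^sf\|_p^\theta\,\|\rho^\beta f\|_q^{1-\theta}\qquad\text{for all }f\in\mathcal S(\mathbb R^d).$$

This contains both main theorems stated in the introduction of [DS].

- For power weights, their scaling relation is $\mu-\gamma=\kappa-\delta$. Given this relation, their condition $0\le\mu-\gamma\le\kappa$ is $0\le\delta\le\kappa$.
- For bracket weights, their four conditions are $\delta\ge0$, $\gamma\le\mu$, $\delta\le\kappa$ and $\kappa-\delta\le\mu-\gamma$.

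They also assume $\alpha>-d/p$ and $\beta>-d/q$, which we do not need.

For a cube $Q$ with side length $\ell(Q)$, write $\langle g\rangle_{b,Q}=(|Q|^{-1}\int_Q|g|^b)^{1/b}$ and $\langle g\rangle_Q=\langle g\rangle_{1,Q}$. Weights are positive and finite almost everywhere.

**Theorem 2.** *Let $\theta>0$ and $\delta\ge0$. Suppose that $u^{-p'},v^{-q'},w^r\in A_\infty$ and*
$$\sup_Q\ \ell(Q)^{\kappa-\delta}\,\langle u^{-1}\rangle_{p',Q}^{\theta}\,\langle v^{-1}\rangle_{q',Q}^{1-\theta}\,\langle w\rangle_{r,Q}<\infty. \tag{1}$$
*Then $\|w\Lambda^tf\|_r\lesssim\|u\Lambda^sf\|_p^\theta\|vf\|_q^{1-\theta}$ for all $f\in\mathcal S(\mathbb R^d)$.*

Section 4 shows that this contains the general three-weight theorem of [DS, §2.3] and its two endpoint cases. That theorem requires an intermediate weight, an analytic family of weights and $\kappa<d$. Without a further hypothesis, it estimates $D^tf$ only modulo a polynomial. Theorem 2 has none of these restrictions.

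### Earlier proofs

The power-weight inequalities for integer derivatives are due to Caffarelli, Kohn and Nirenberg [CKN] and Lin [L]. The case $\theta=1$, $\Lambda=D$ of Theorem 1(i) is the Stein–Weiss inequality [StW].

The only complete proof of the fractional theorems that I know is the one in [DS]. It composes two endpoint inequalities.

- The endpoint $\theta=1$ uses sparse domination of Riesz potentials, a two-weight theorem for sparse operators, and an argument to remove a polynomial.
- The endpoint $\theta=t/s$ uses complex interpolation, kernel computations for $D^{i\tau}$ and $J^{i\tau}$, Calderón–Zygmund theory and the Lerner–Ombrosi domination theorem.

Known ideas shorten the second endpoint. One can combine Muckenhoupt's weighted maximal theorem with a pointwise interpolation inequality of the kind proved by Kałamajska [K] and by Maz'ya and Shaposhnikova [MS]. Castro [C] gives a recent treatment for first and second derivatives. Meyries and Veraar [MV, Proposition 5.1] give a version of this endpoint in weighted Triebel–Lizorkin spaces.

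That shorter route still needs the first endpoint. This means the Stein–Weiss inequality or a two-weight theorem for potentials [SaW, P], together with the passage from derivatives to Riesz and Bessel potentials. The recent proofs of these potential estimates in [D, HKST] use sparse domination.

### What is new

We prove Theorem 1 directly, through the pointwise estimate (9) below. One computation treats both operators, both weights and all $\theta$. It uses no weighted norm inequality, Sobolev inequality, potential operator, duality, interpolation theorem or selection of cubes.

Lemmas 3 and 4 below are the two steps that would prove the pointwise interpolation inequality on the shorter route above. Everything else on that route, including the theorems of Muckenhoupt and Stein–Weiss, is replaced by Hölder's inequality, one elementary integral, two geometric series and the unweighted maximal theorem.

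The individual devices are classical. Splitting the scales according to the size of a maximal function is Hedberg's idea [H]. Lemma 4 is the summation behind [MS] and Oru's lemma in [BM]. Applying Hölder's inequality with a slightly changed exponent is the "power bump" device of [N, SaW, P].

## 2. Proof of Theorem 1

Let $M$ be the Hardy–Littlewood maximal operator. We use the maximal theorem: $\|Mg\|_b\lesssim\|g\|_b$ for $1<b<\infty$ [G, §2.1].

The letter $R$ always ranges over $\{2^j:j\in\mathbb Z\}$. For a number $N>d$ to be chosen later, put
$$K_R(x)=cR^{-d}(1+|x|/R)^{-N},\qquad E_Rg=K_R*|g|,$$
where $c$ makes $\int K_R=1$. The triangle inequality and a decomposition into annuli give
$$E_Rg(x)\approx E_Rg(z)\quad\text{if }|x-z|\le\sqrt d\,R, \tag{2}$$
$$E_Rg(x)\lesssim\sum_{j\ge0}\frac{2^{-j(N-d)}}{|B(x,2^jR)|}\int_{B(x,2^jR)}|g|\lesssim Mg(x). \tag{3}$$

### Three elementary lemmas

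**Lemma 3.** *For $f\in\mathcal S(\mathbb R^d)$ we have, pointwise,*
$$|\Lambda^tf|\lesssim\sum_RT_R,\qquad\text{where }\ T_R=R^{-t}\min\{R^sE_R(\Lambda^sf),\ E_Rf\}.$$

*Proof.* Choose $0\le\psi\in C_c^\infty(0,\infty)$ with $\sum_R\psi(R\tau)=1$ for $\tau>0$, and put $\psi_b(\tau)=\tau^b\psi(\tau)$. The Fourier transform of $\Lambda^tf$ is integrable, so $\Lambda^tf=\sum_R\psi(R\Lambda)\Lambda^tf$ pointwise. Moreover,
$$\psi(R\Lambda)\Lambda^tf=R^{s-t}\psi_{t-s}(R\Lambda)\Lambda^sf=R^{-t}\psi_t(R\Lambda)f .$$
It therefore suffices to show that, for fixed $b$, the convolution kernel of $\psi_b(R\Lambda)$ is $O(K_R)$.

The symbol of this operator is $\phi_\lambda(R\xi)$, where $\phi_\lambda(\xi)=\psi_b\big(\sqrt{\lambda^2+|\xi|^2}\big)$, with $\lambda=0$ for $D$ and $\lambda=R$ for $J$. Since $\psi_b(\sqrt{\,\cdot\,})\in C_c^\infty(0,\infty)$, the functions $\phi_\lambda$ are supported in a fixed ball, and each of their derivatives is bounded uniformly in $\lambda$. Integration by parts gives $|\phi_\lambda^\vee(x)|\lesssim(1+|x|)^{-N}$ uniformly in $\lambda$. Now rescale. ∎

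**Lemma 4.** *Let $\theta>0$ and fix $\eta>0$. For all $X,Y,L>0$,*
$$\sum_{R\le L}\big(R^{-t}\min\{R^sX,Y\}\big)^\eta\lesssim\big(L^\kappa X^\theta Y^{1-\theta}\big)^\eta .$$

*Proof.* If $\kappa>0$, bound the minimum by $(R^sX)^\theta Y^{1-\theta}$ and sum. If $\kappa=0$, then $\theta=t/s$ and $0<t<s$. Split the sum at $R=(Y/X)^{1/s}$ and sum the two geometric series. ∎

**Lemma 5.** *Let $\rho(x)$ be $|x|$ or $\langle x\rangle$. If $b<d$ and $N>d+|b|$, then $E_R(\rho^{-b})\lesssim(R+\rho)^{-b}$.*

*Proof.* Since $\rho$ is $1$-Lipschitz, the ratio of $R+\rho(x)$ and $R+\rho(y)$, in either order, is at most $1+|x-y|/R$. Also $\rho(y)\ge|y|$. Hence, with $b_+=\max\{b,0\}$,
$$\rho(y)^{-b}=(R+\rho(y))^{-b}\Big(1+\frac R{\rho(y)}\Big)^b\le(R+\rho(x))^{-b}\Big(1+\frac{|x-y|}R\Big)^{|b|}\Big(1+\frac R{|y|}\Big)^{b_+}.$$
Multiply by $K_R(x-y)$, integrate, and substitute $y=Rz$. It remains to bound
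$$\int(1+|x/R-z|)^{|b|-N}\,(1+1/|z|)^{b_+}\,dz$$
uniformly in $x/R$. On $|z|\le1$ the first factor is at most $1$ and the second is integrable. On $|z|>1$ the second factor is bounded and the first has bounded integral. ∎

### The proof

In case (ii), increasing $\gamma$ increases the left side of the inequality. So in both cases we may assume
$$\mu=\gamma+\kappa-\delta .$$
If $\theta=0$, then $t=0$, $r=q$ and $\gamma=\beta$, and there is nothing to prove. Let $\theta>0$. If $\theta=1$, then $\beta$ plays no role and we take $\beta=0$.

Put $u=\rho^\alpha$, $v=\rho^\beta$, $A=\|u\Lambda^sf\|_p$ and $B=\|vf\|_q$. We may assume $0<A,B<\infty$. After multiplying $f$ by a constant, we may also assume $A^\theta B^{1-\theta}=1$.

**Step 1: one maximal function.** For $\sigma<1$ close to $1$, the exponents $\tilde p=(\sigma p)'$ and $\tilde q=(\sigma q)'$ are close to $p'$ and $q'$. Fix such a $\sigma$ with $\alpha\tilde p<d$ and $\beta\tilde q<d$, and then fix $N>d+|\alpha|\tilde p+|\beta|\tilde q$. Define
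$$H=\Big(\frac{u|\Lambda^sf|}A\Big)^p+\Big(\frac{v|f|}B\Big)^q,\qquad m_R=\big(E_R(H^\sigma)\big)^{1/\sigma},\qquad h=\big(M(H^\sigma)\big)^{1/\sigma}.$$
Since $\int H=2$, we have
$$\|h\|_1\lesssim1,\qquad m_R\le E_RH\lesssim R^{-d},\qquad m_R(x)\lesssim h(z)\ \text{ if }|x-z|\le R. \tag{4}$$
The first bound is the maximal theorem on $L^{1/\sigma}$. The second follows from Jensen's inequality and $K_R\lesssim R^{-d}$. The third follows from (2) and (3).

We have $|\Lambda^sf|\le AH^{1/p}u^{-1}$ and $|f|\le BH^{1/q}v^{-1}$. Hölder's inequality therefore gives
$$E_R(\Lambda^sf)\le A\,m_R^{1/p}\big(E_R(u^{-\tilde p})\big)^{1/\tilde p},\qquad E_Rf\le B\,m_R^{1/q}\big(E_R(v^{-\tilde q})\big)^{1/\tilde q}. \tag{5}$$
By Lemma 5,
$$T_R\lesssim R^{-t}\min\big\{R^sA\,m_R^{1/p}(R+\rho)^{-\alpha},\ B\,m_R^{1/q}(R+\rho)^{-\beta}\big\}. \tag{6}$$
Bounding the minimum by the geometric mean with exponents $\theta$ and $1-\theta$, we get
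$$T_R\lesssim R^\kappa(R+\rho)^{-\mu}m_R^{1/r+\delta/d}=\Big(\frac R{R+\rho}\Big)^{\kappa-\delta}(R^dm_R)^{\delta/d}\,(R+\rho)^{-\gamma}m_R^{1/r}. \tag{7}$$
Since $0\le\delta\le\kappa$, the first two factors on the right are bounded. Thus
$$T_R\lesssim(R+\rho)^{-\gamma}m_R^{1/r}. \tag{8}$$

**Step 2: summing the scales.** Fix $x\ne0$ with $h(x)<\infty$, and note that $h(x)>0$. Functions are evaluated at $x$ unless another argument is shown. Put $L=\min\{\rho,h^{-1/d}\}$.

*Scales $R\le L$.* Here $R+\rho\approx\rho$ and $m_R\lesssim h$. By (6) and Lemma 4 with $\eta=1$,
$$\rho^\gamma\sum_{R\le L}T_R\lesssim L^\kappa\rho^{\gamma-\mu}h^{1/r+\delta/d}=(L/\rho)^{\kappa-\delta}(L^dh)^{\delta/d}\,h^{1/r}\le h^{1/r}.$$

*Scales $L<R\le\rho$.* These occur only if $L=h^{-1/d}$. In that case (8) and $m_R\lesssim R^{-d}$ give
$$\rho^\gamma\sum_{L<R\le\rho}T_R\lesssim\sum_{R>L}R^{-d/r}\lesssim h^{1/r}.$$

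*Scales $R>\rho$.* For each integer $k\ge0$ there is exactly one $R$ with $2^k\rho<R\le2^{k+1}\rho$. It satisfies $|x-2^kx|\le R$. So (8) and (4) give
$$\rho^\gamma T_R\lesssim2^{-k\gamma}h(2^kx)^{1/r}.$$

Adding the three ranges and using Lemma 3, we obtain, for almost every $x$,
$$\boxed{\ \rho(x)^\gamma|\Lambda^tf(x)|\lesssim\sum_{k\ge0}2^{-k\gamma}\,h(2^kx)^{1/r}.\ } \tag{9}$$
Take $L^r$ norms. Since $\gamma+d/r>0$,
$$\|\rho^\gamma\Lambda^tf\|_r\lesssim\sum_{k\ge0}2^{-k(\gamma+d/r)}\|h\|_1^{1/r}\lesssim1 .$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

A locally integrable weight $\omega$ belongs to $A_\infty=\bigcup_{b<\infty}A_b$ exactly when
$$\langle\omega\rangle_Q\lesssim\exp\Big(|Q|^{-1}\int_Q\log\omega\Big)\quad\text{for all cubes }Q. \tag{10}$$
Such a weight satisfies a reverse Hölder inequality and is doubling. That is, there are $\varepsilon,C_0>0$ such that
$$\langle\omega\rangle_{1+\varepsilon,Q}\le C_0\langle\omega\rangle_Q,\qquad\langle\omega\rangle_{2Q}\le C_0\langle\omega\rangle_Q$$
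for all cubes $Q$. See [G, Chapter 7] for these facts.

Let $P$ be a dyadic cube of side $L$, let $x\in P$, and let $1\le b\le1+\varepsilon$. If $N$ is large enough, these facts and (3) give
$$E_L(\omega^b)(x)\lesssim\sum_{j\ge0}2^{-j(N-d)}\langle\omega\rangle_{2^{j+2}P}^b\lesssim\langle\omega\rangle_P^b . \tag{11}$$

**Step 1: one maximal function.** If $\theta=1$, then $v$ and $q$ play no role and we take $v=1$, $q=2$. Define $A$ and $B$ as before, and normalize $A^\theta B^{1-\theta}=1$. By duality it suffices to prove $\int|\Lambda^tf|\,g\lesssim1$ whenever $g\ge0$ and $\|g/w\|_{r'}=1$.

Add the term $(g/w)^{r'}$ to $H$, so that $\int H=3$, and define $m_R$ and $h$ as before. Then (4) and (5) still hold. In the same way, with $\tilde r=(\sigma r')'$,
$$E_Rg\le m_R^{1/r'}\big(E_R(w^{\tilde r})\big)^{1/\tilde r}.$$
Choose $\sigma$ so close to $1$, and $N$ so large, that (11) applies to $\omega=u^{-p'},v^{-q'},w^r$ with $b=\tilde p/p',\ \tilde q/q',\ \tilde r/r$ respectively. At every point of a dyadic cube $P$ of side $L$ we then have
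$$E_L(\Lambda^sf)\lesssim A\,m_L^{1/p}\langle u^{-1}\rangle_{p',P},\qquad E_Lf\lesssim B\,m_L^{1/q}\langle v^{-1}\rangle_{q',P},$$
$$\langle g\rangle_P\lesssim E_Lg\lesssim m_L^{1/r'}\langle w\rangle_{r,P}.$$
Now $\theta/p+(1-\theta)/q+1/r'=1+\delta/d$. Hence (1) and (4) give
$$L^\kappa\big(E_L(\Lambda^sf)\big)^\theta(E_Lf)^{1-\theta}\langle g\rangle_P\lesssim(L^dm_L)^{\delta/d}\,m_L\lesssim h\qquad\text{on }P. \tag{12}$$

**Step 2: summing square roots.** For the rest of this proof all cubes are dyadic. Put
$$c_Q=\langle T_{\ell(Q)}\rangle_Q\,\langle g\rangle_Q,\qquad h_Q=\inf_Qh.$$
By (2), $T_R$ is comparable to its average on each cube of side $R$. So Lemma 3 gives
$$\int|\Lambda^tf|\,g\lesssim\sum_Q|Q|\,c_Q. \tag{13}$$

Let $P$ have side $L$, let $x\in P$, and let $R\le L$. For every $z$,
$$|P|^{-1}\int_PK_R(y-z)\,dy\lesssim K_L(x-z).$$
Indeed, the left side is at most $L^{-d}$, which suffices if $|x-z|\le2\sqrt d\,L$. Otherwise $|y-z|\ge|x-z|/2$ for $y\in P$, so $K_R(y-z)\lesssim R^{N-d}|x-z|^{-N}\lesssim K_L(x-z)$. It follows that
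$$\langle T_R\rangle_P\lesssim R^{-t}\min\{R^sE_L(\Lambda^sf)(x),\ E_Lf(x)\}.$$
Apply Cauchy–Schwarz to the subcubes of $P$ of each side length, then Lemma 4 with $\eta=\frac12$, and then (12). Since $x\in P$ is arbitrary, we obtain
$$\sum_{Q\subseteq P}|Q|\,c_Q^{1/2}\le|P|\sum_{R\le L}\big(\langle T_R\rangle_P\langle g\rangle_P\big)^{1/2}\lesssim|P|\,h_P^{1/2}. \tag{14}$$
The term $Q=P$ shows in particular that $c_P\lesssim h_P$.

**Step 3: level sets.** We finish as in the usual proof of the Carleson embedding theorem. Cubes with $h_Q=0$ contribute nothing. For $j\in\mathbb Z$ let
$$\mathcal F_j=\{Q:2^j<h_Q\le2^{j+1}\}.$$
These cubes lie in $\{h>2^j\}$, which has finite measure. So each lies in a maximal member of $\mathcal F_j$, and the maximal members are disjoint. Using $c_Q\lesssim2^{j/2}c_Q^{1/2}$ and (14), we get
$$\sum_{Q\in\mathcal F_j}|Q|\,c_Q\lesssim2^{j/2}\sum_{P\text{ maximal in }\mathcal F_j}\ \sum_{Q\subseteq P}|Q|\,c_Q^{1/2}\lesssim2^j\,|\{h>2^j\}| .$$
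Summing over $j$ gives $\sum_Q|Q|c_Q\lesssim\|h\|_1\lesssim1$. By (13), this proves Theorem 2. ∎

The proof uses only that $f\in L^2$ and $\langle\xi\rangle^s\hat f\in L^1$. Theorem 2 therefore holds for all such $f$.

## 4. Recovering the general theorems of Duarte and Drumond Silva

It remains to translate the hypotheses of [DS, §2] into (1). Put $1/a=\theta/p+(1-\theta)/q$.

**The range $t/s<\theta<1$** ([DS, §2.3]). The hypotheses there include $a\le r$, which is $\delta\ge0$, and $u^{-p'},v^{-q'},w^r\in A_\infty$. They also provide weights $w_0,w_1,\tilde w$ such that, for all cubes $Q$,
$$\langle u^{-1}\rangle_{p',Q}\langle w_1\rangle_{p,Q}\lesssim1,\qquad\langle v^{-1}\rangle_{q',Q}\langle w_0\rangle_{q,Q}\lesssim1, \tag{15}$$
$$\ell(Q)^{\kappa-\delta}\langle\tilde w^{-1}\rangle_{a',Q}\langle w\rangle_{r,Q}\lesssim1. \tag{16}$$
For almost every $x$, the number $\tilde w(x)$ is the value at $z=\theta$ of a bounded continuous function on $0\le\operatorname{Re}z\le1$. This function is analytic inside the strip, and is bounded by $w_0(x)$ and $w_1(x)$ on its left and right edges. By the three-lines lemma, this hypothesis implies
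$$\tilde w\le W:=w_1^\theta w_0^{1-\theta}.$$

By (15) and Hölder's inequality,
$$\langle u^{-1}\rangle_{p',Q}^\theta\langle v^{-1}\rangle_{q',Q}^{1-\theta}\lesssim\langle W\rangle_{a,Q}^{-1}\le\langle\tilde w\rangle_{a,Q}^{-1}\le\langle\tilde w^{-1}\rangle_{a',Q}. \tag{17}$$
Together with (16), this gives (1). Theorem 2 now yields their conclusion, with the polynomial equal to zero.

**The endpoint $\theta=t/s>0$** ([DS, §2.2]). Here $r=a$ and $\kappa=\delta=0$. The hypotheses give (15), the bound $w\le W$ as above, and $u^{-p'},v^{-q'},w_1^p,w_0^q\in A_\infty$.

The weight $W^r$ is a weighted geometric mean of $w_1^p$ and $w_0^q$, so it satisfies (10) by Hölder's inequality. The first inequality in (17) is (1) for the triple $(u,v,W)$. Apply Theorem 2 to this triple and use $w\le W$.

**The endpoint $\theta=1$** ([DS, §2.1]). The weight hypotheses there are exactly those of Theorem 2. Their statement allows any real $t<s<t+d$ and functions $f=D^b\varphi$, where $\varphi\in\mathcal S$ and $b>\max\{-d,-t\}$.

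The function $F=D^tf=D^{b+t}\varphi$ satisfies $F\in L^2$ and $\langle\xi\rangle^{s-t}\hat F\in L^1$. Apply Theorem 2 to $F$, with the orders $(0,s-t)$ in place of $(t,s)$. For the Bessel version take $F=J^tf\in\mathcal S$.
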